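\documentclass[a4paper]{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\tH}{\widetilde{\mathcal H}}

\begin{document}

\title[Eigenvalue expansion for coalescing Aharonov-Bohm poles]
{A short proof of the eigenvalue expansion for Aharonov-Bohm operators
with many coalescing poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the expansion, due to Felli, Noris, Ognibene and
Siclari, of a simple Aharonov-Bohm eigenvalue when several poles of
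half-integer circulation collide. The potential entering the expansion is a
difference of two Green operators applied to the limit eigenfunction. One
differential inequality shows that every such difference is small in $L^2$
compared with its energy, and Parseval's identity then gives the result, with
a remainder improved by a logarithmic factor.

The blow-up limit of the leading term, known for an odd number of poles, is
recovered by orthogonal projection. This argument also covers an even number
of poles.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the variation of a simple Dirichlet eigenvalue of
an Aharonov-Bohm operator whose poles move along straight lines towards one
point. Let $\Omega\subset\R^2$ be a bounded connected open set, let
$D_r=\{|x|<r\}$, and suppose that $D_R\subset\Omega$ for some $R\in(0,1)$. Fix
$k=k_1+2k_2\ge1$ points $a^1,\dots,a^k\in D_R\setminus\{0\}$. We assume that
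the lines
\[
\Sigma^j=\R a^j,\qquad 1\le j\le k_1+k_2,
\]
are distinct, and that $a^{j+k_2}$ is a negative multiple of $a^j$ for
$k_1<j\le k_1+k_2$. There are thus $k_1$ single poles and $k_2$ pairs of
opposite poles. For $\e\in[0,1]$ set
\[
\mc A_\e=\sum_{j=1}^k(-1)^{j+1}A_{\e a^j},\qquad
A_b(x)=\frac{(-(x_2-b_2),\,x_1-b_1)}{2|x-b|^2},
\]
and let $\la_{\e,1}\le\la_{\e,2}\le\cdots$ be the eigenvalues, counted with
multiplicity, of
\begin{equation}\label{eq:AB}
(i\nabla+\mc A_\e)^2u=\la u\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega.
\end{equation}
The operator is the Friedrichs extension from
$C_c^\infty(\Omega\setminus\{\e a^1,\dots,\e a^k\},\C)$. Any other choice of
half-integer circulations is gauge equivalent to this one. At $\e=0$ we obtain
the operator with one pole at the origin if $k$ is odd, and the Dirichlet
Laplacian if $k$ is even. Throughout, $n_0\geq1$ is such that
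\begin{equation}\label{eq:simple}
\la_0:=\la_{0,n_0}\text{ is simple}.
\end{equation}

For one moving pole, the eigenvalue variation is related to the vanishing
order of the limit eigenfunction in \cite{BNNT}, and sharp asymptotics are
obtained in \cite{AF}. Continuity of the eigenvalues under collisions is
proved in \cite{Lena}. Two colliding poles are studied in \cite{AFHL,AFL}, by
a capacity method going back to \cite{Courtois}. For any number of poles,
Felli, Noris, Ognibene and Siclari \cite[Theorem 2.1]{FNOS} prove that
\begin{equation}\label{eq:FNOS}
\la_{\e,n_0}-\la_{0}=2\big(\mc E_\e-L_\e(v_0)\big)
+o\big(\|\nabla V_\e\|_{L^2}^2\big)\quad\text{as }\e\to0^+.
\end{equation}
Here $v_0$ is the gauged limit eigenfunction, $L_\e$ is a linear functional,
and $\mc E_\e$ is the minimum of an energy, attained at $V_\e$; see
Section~\ref{sec:results}. Other circulations, with non-integer sum, are
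treated in \cite{FNS}.

The proof of \eqref{eq:FNOS} in \cite{FNOS} starts from the continuity theorem
of \cite{Lena} and the local asymptotics of \cite{FFT}. Estimates of $L_\e$
and $\mc E_\e$, in three separate cases, show that $V_\e\to0$. A contradiction
argument based on Mosco convergence gives
$\|V_\e\|_{L^2}=o(\|\nabla V_\e\|_{L^2})$. Finally, $v_0-V_\e$ is compared
with its spectral projection in four steps. Bisterzo and Siclari \cite{BS} put
these four steps in abstract form, with remainder $O(\|V_\e\|_{L^2}^2)$, and
\cite{BORS} extends the abstract theory to multiple eigenvalues. Both
theorems take convergence of the spectrum as a hypothesis, and the comparison
of the two norms of $V_\e$ is still needed to deduce \eqref{eq:FNOS}. For a
related Neumann problem, \cite{FRS} proves convergence of the resolvents by
compactness and then applies Colin de Verdi\`ere's lemma on small eigenvalues.

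The proof given here has three parts. Let $G_\e$ be the Green operator of the
gauged problem.
\begin{enumerate}[\rm (a)]
\item A translation turns the minimization problem for $V_\e$ into the
Dirichlet principle for $G_\e$. This gives at once
$V_\e=\la_0(G_0-G_\e)v_0$ and $2(\mc E_\e-L_\e(v_0))=\la_0(V_\e,v_0)_{L^2}$.
\item For every $f\in L^2(\Omega)$, the function $W=(G_0-G_\e)f$ satisfies
$\|W\|_{L^2}^2\le C\|\nabla W\|_{L^2}^2/|\log\e|$. This one inequality yields
both the convergence of the spectrum and the bound on the remainder.
\item Parseval's identity for $v_0$, in a basis of eigenfunctions of $G_\e$,
gives \eqref{eq:FNOS}.
\end{enumerate}
No estimate of the size of $L_\e$, $\mc E_\e$ or $V_\e$ is required, nor any
convergence of eigenfunctions, and there are no cases to distinguish. We use
only textbook facts on Sobolev spaces, interior elliptic regularity and compact
self-adjoint operators.

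The identities in (a) occur, in an equivalent form and with a different
derivation, within the proof of \cite[Theorem 5.2]{FNOS}. Part (b) is a
quantitative and uniform version of \cite[Proposition 4.6]{FNOS}. We prove it
by the method of differential inequalities, familiar from Carleman's work
\cite{Carleman} and from Saint-Venant's principle \cite{Toupin}. Part (c) is
the mechanism of the Temple-Kato inequality \cite{Temple,Kato}, applied to
$G_\e$. The regularity of $v_0$ comes from the double covering, as in
\cite{HHOO,BNNT}.

For odd $k$, the limit of the rescaled leading term of \eqref{eq:FNOS} is
found in \cite[Theorem 2.2]{FNOS} with the help of a Hardy inequality. The
failure of that inequality is described in \cite{FNOS,FRS} as the obstacle to
a blow-up analysis for even $k$. We also give a short proof of this second
theorem, which needs no Hardy inequality and holds for every $k$.

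\section{Statement of the main results}\label{sec:results}

We keep the notation of \cite{FNOS}. For $\e\in[0,1]$, let $S_\e^j$ be the
segment $[0,\e a^j]$ if $j\le k_1$, and the segment $[\e a^j,\e a^{j+k_2}]$ if
$k_1<j\le k_1+k_2$. The cracks are
\[
\Gamma_\e=\bigcup_{j=1}^{k_1}\{ta^j:t\le0\}\ \cup\ \bigcup_{j=1}^{k_1+k_2}S_\e^j.
\]
Let $\mc H_\e$ be the closure in $H^1(\Omega\setminus\Gamma_\e,\R)$ of the
functions vanishing near $\partial\Omega$. Its elements are extended by zero
outside $\Omega$, and $\mc H_0\subset\mc H_\e\subset\mc H_1$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\Omega)$, and
\[
q(v,w)=\int_{\R^2\setminus\Gamma_1}\nabla v\cdot\nabla w\,dx,\qquad q(w)=q(w,w).
\]
Let $\nu^j$ be the rotation of $a^j/|a^j|$ by $\pi/2$, and let $\gamma^j_\pm$
be the trace on $\Sigma^j$ from the side $\{\pm x\cdot\nu^j>0\}$. We say that
$w$ \emph{changes sign} across a part of $\Sigma^j$ if
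$\gamma_+^jw+\gamma_-^jw=0$ there, and we set
\[
\tH_\e=\{w\in\mc H_\e: w\text{ changes sign across }\Gamma_\e\}.
\]
As recalled in Section~\ref{sec:gauge}, a gauge transformation turns
\eqref{eq:AB} into the problem
\begin{equation}\label{eq:gauged}
v\in\tH_\e,\qquad q(v,w)=\la(v,w)\quad\text{for all }w\in\tH_\e.
\end{equation}
Let $v_0$ solve \eqref{eq:gauged} with $\e=0$, $\la=\la_0$ and $\|v_0\|=1$.
For $\e\in(0,1]$ and $w\in\mc H_\e$ define
\[
L_\e(w)=2\sum_{j=1}^{k_1+k_2}\int_{S_\e^j}\nabla v_0\cdot\nu^j\,\gamma_+^jw\,dS,
\qquad J_\e(w)=\frac12q(w)+L_\e(w).
\]
By Proposition~\ref{p:V}, $J_\e$ has a unique minimizer $V_\e$ on
$v_0+\tH_\e$. We put $\mc E_\e=J_\e(V_\e)$. The following theorem contains
\eqref{eq:FNOS}.

\begin{theorem}\label{t:main}
Assume \eqref{eq:simple}. There is $C>0$ such that, for all small $\e>0$,
\[
\big|\la_{\e,n_0}-\la_0-2\big(\mc E_\e-L_\e(v_0)\big)\big|
\le\frac{C}{|\log\e|}\int_{\Omega\setminus\Gamma_\e}|\nabla V_\e|^2\,dx.
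\]
\end{theorem}

To describe the leading term, let $m/2$ be the vanishing order of $v_0$ at the
origin. We show in Section~\ref{sec:blowup} that $m\ge0$ is an integer with
the parity of $k$, and that the limit
\[
\Psi_0=\lim_{\e\to0^+}\e^{-m/2}v_0(\e\,\cdot)
\]
exists and is not identically zero. Let $\tH$ be the space of functions $w$
that belong to $H^1(D_r\setminus\Gamma_1)$ for all $r>0$, change sign across
$\Gamma_1$, and satisfy $q(w)<\infty$. Fix $\eta\in C_c^\infty(\R^2)$ with
$\eta=1$ on $D_1$ and $\eta=0$ outside $D_2$, and set
\[
L(w)=2\sum_{j=1}^{k_1+k_2}\int_{S_1^j}\nabla\Psi_0\cdot\nu^j\,\gamma_+^jw\,dS,
\qquad
\mc E=\min_{w\in\eta\Psi_0+\tH}\Big(\frac12q(w)+L(w)\Big).
\]

\begin{theorem}\label{t:blowup}
Assume \eqref{eq:simple}. For every $k\ge1$ the minimum $\mc E$ is uniquely
attained and, as $\e\to0^+$,
\begin{enumerate}[\rm (i)]
\item $\e^{-m}\mc E_\e\to\mc E$;
\item $\la_{\e,n_0}-\la_0=2\e^m\big(\mc E-L(\Psi_0)\big)+o(\e^m)$.
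\end{enumerate}
\end{theorem}

For odd $k$ this is \cite[Theorem 2.2]{FNOS}. For even $k$ it appears to be
new, except for two opposite poles moving along a nodal tangent or a bisector,
where \cite{FNOS} computes the coefficient explicitly. The coefficient in (ii)
may vanish. It does so when $m=0$, in agreement with the logarithmic rate found
for two poles in \cite{AFL}.

Section~\ref{sec:prelim} contains the preliminaries. Parts (a) and (b) are
carried out in Section~\ref{sec:V}, and part (c), which completes the proof of
Theorem~\ref{t:main}, in Section~\ref{sec:expansion}. Theorem~\ref{t:blowup}
is proved in Section~\ref{sec:blowup}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The functional spaces}
The lines $\Sigma^j$ cut the plane into finitely many convex sectors. The
usual theorems, applied in each sector, show that $\mc H_1$ embeds compactly
in $L^2(\Omega)$ and that the traces $\gamma^j_\pm$ are bounded into
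$L^p(S_1^j)$ for every finite $p$.

Fix $d>1$ with $\Omega\subset D_d$ and put $s(r)=\log(d/r)$. Let $w\in\mc H_1$
and $0<r<d$. The cracks are radial, so for almost every unit vector $\theta$
the Cauchy-Schwarz inequality along the ray gives
$w(r\theta)^2\le s(r)\int_r^d|\nabla w(\rho\theta)|^2\rho\,d\rho$. Hence
\begin{equation}\label{eq:circle}
\int_{\partial D_r}w^2\,dS\le r\,s(r)\int_{\Omega\setminus D_r}|\nabla w|^2\,dx.
\end{equation}
Since $\int_0^drs(r)\,dr=d^2/4$, we obtain the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|w\|^2\le\tfrac{d^2}4\,q(w).
\end{equation}
Moreover, $\Gamma_0$ and $\Gamma_\e$ differ only along the segments
$S_\e^j\subset D_\e$. Therefore, if $\chi\in C^\infty(\R^2)$ vanishes near
these segments, then
\begin{equation}\label{eq:cut}
\chi w\in\tH_0\cap\tH_\e\quad\text{for all }w\in\tH_0+\tH_\e.
\end{equation}

\subsection{The gauge transformation and the Green operators}\label{sec:gauge}
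We verify the standard equivalence between \eqref{eq:AB} and
\eqref{eq:gauged} for $\e\in[0,1]$. Let $\theta^j$ be a branch of
$\arg(x-\e a^j)$, cut along the half-line that leaves $\e a^j$ in the
direction $-a^j$ if $j\le k_1+k_2$, and in the direction $a^j$ otherwise. Put
$\Theta=\frac12\sum_j(-1)^{j+1}\theta^j$. Each cut reverses the sign of
$e^{i\Theta}$, and the two cuts of a pair overlap outside $S_\e^j$. Thus
$e^{i\Theta}$ is smooth off $\Gamma_\e$ and changes sign across $\Gamma_\e$,
and
\[
(i\nabla+\mc A_\e)(e^{i\Theta}w)=ie^{i\Theta}\nabla w.
\]
Let $\Omega'=\Omega\setminus\{0,\e a^1,\dots,\e a^k\}$. The map
$w\mapsto e^{i\Theta}w$ preserves the $L^2$ norm and the energy. It sends the
elements of $\tH_\e+i\tH_\e$ with compact support in $\Omega'$ onto the $H^1$
functions with compact support in $\Omega'$. The latter are dense in the form
domain of \eqref{eq:AB}, because points have zero capacity.

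The former are dense as well. Indeed, let $w\in\tH_\e$, which by truncation we
may take bounded, and let $w_n\to w$ in $\mc H_\e$, with $w_n=0$ near
$\partial\Omega$. Extend $w-w_n$ from each sector to the plane. Adding the
moduli of these extensions, and cut-off functions of small $H^1$ norm at the
removed points, we obtain $g_n\ge0$ with $g_n\to0$ in $H^1(\R^2)$ and
$g_n\ge|w|$ near $\partial\Omega'$. Then $\operatorname{sign}(w)(|w|-g_n)^+$
lies in $\tH_\e$, has compact support in $\Omega'$, and tends to $w$. So
\eqref{eq:AB} and \eqref{eq:gauged} have the same eigenvalues, with the same
multiplicities.

By \eqref{eq:poincare}, for $f\in L^2(\Omega)$ there is a unique
$G_\e f\in\tH_\e$ such that
\begin{equation}\label{eq:G}
q(G_\e f,w)=(f,w)\quad\text{for all }w\in\tH_\e.
\end{equation}
It is the unique minimizer of $\frac12q(w)-(f,w)$ on $\tH_\e$, and the minimum
equals $-\frac12(f,G_\e f)$. On $L^2(\Omega)$ the operator $G_\e$ is compact,
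self-adjoint, positive and injective, with eigenvalues $1/\la_{\e,n}$. In
particular, $\la_0G_0v_0=v_0$.

\subsection{Regularity of the limit eigenfunction}
Identify $\R^2$ with $\C$. The set $\{z\neq0:z^2\in\Gamma_0\}$ consists of
$2k_1$ half-lines. Let $\sigma$ take the values $1$ and $-1$ alternately on
the sectors between them, with $\sigma=1$ if $k_1=0$.

\begin{lemma}\label{l:U}
The function $U(z)=\sigma(z)v_0(z^2)$ is real analytic in
$\Omega^*=\{z:z^2\in\Omega\}$, where it solves $-\Delta U=4\la_0|z|^2U$.
\end{lemma}

\begin{proof}
Near any nonzero point of $\Omega^*$ the map $z\mapsto z^2$ is conformal, and
$w\mapsto\sigma(z)w(z^2)$ identifies the functions changing sign across
$\Gamma_0$ with ordinary $H^1$ functions. By \eqref{eq:gauged}, $U$ is thus a
weak solution in $\Omega^*\setminus\{0\}$. Its Dirichlet integral is
$2q(v_0)<\infty$ and a point has zero capacity, so $U$ is an $H^1$ weak
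solution near $0$ too. Analyticity follows from elliptic regularity.
\end{proof}

Consequently, in $\Omega\setminus\{0\}$ the function $v_0$ is smooth up to
each side of $\Gamma_0$, and $\nabla v_0$ changes sign across $\Gamma_0$.
Since $|\nabla v_0(z^2)|=|\nabla U(z)|/(2|z|)$, we also have
\begin{equation}\label{eq:grad}
|\nabla v_0(x)|=O(|x|^{-1/2})\quad\text{as }x\to0.
\end{equation}
Hence $\nabla v_0\in L^{3/2}(S_\e^j)$, and $L_\e$ is a bounded functional on
$\mc H_\e$.

\section{Properties of \texorpdfstring{$\mc E_\e$ and $V_\e$}{E and V}}\label{sec:V}

We first express $V_\e$ and $\mc E_\e$ through the Green operators.

\begin{proposition}\label{p:V}
For $\e\in(0,1]$, the unique minimizer of $J_\e$ on $v_0+\tH_\e$ is
\begin{equation}\label{eq:V}
V_\e=v_0-\la_0G_\e v_0=\la_0(G_0-G_\e)v_0,
\end{equation}
and
\begin{equation}\label{eq:E}
2\big(\mc E_\e-L_\e(v_0)\big)=\la_0(V_\e,v_0).
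\end{equation}
\end{proposition}

\begin{proof}
We start from Green's formula
\begin{equation}\label{eq:green}
q(v_0,w)+L_\e(w)=\la_0(v_0,w)\quad\text{for all }w\in\tH_\e.
\end{equation}
By \eqref{eq:cut} and the equation for $v_0$, it holds when $w$ vanishes near
the segments $S^j_\e$. We may therefore assume that $w$ has compact support in
$D_R$. Integrate by parts in each sector of $D_R\setminus D_\rho$. The product
$w\,\nabla v_0\cdot\nu^j$ has the same trace on both sides of $\Sigma^j$,
except on $S_\e^j$, where it changes sign. So the boundary terms on the lines
add up to $-L_\e(w)$ as $\rho\to0$. The term on $\partial D_\rho$ is
$O(\sqrt{\rho s(\rho)})$ by \eqref{eq:circle} and \eqref{eq:grad}. This proves
\eqref{eq:green}.

From \eqref{eq:green} and $q(v_0)=\la_0$ we get, for $w\in\tH_\e$,
\[
J_\e(v_0-w)=L_\e(v_0)+\frac{\la_0}2+\Big(\frac12q(w)-(\la_0v_0,w)\Big).
\]
The bracket is minimal exactly at $w=\la_0G_\e v_0$, which gives
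\eqref{eq:V}. Its value there is
$-\frac{\la_0}2(v_0,v_0-V_\e)=-\frac{\la_0}2+\frac{\la_0}2(v_0,V_\e)$, which
gives \eqref{eq:E}.
\end{proof}

The main estimate concerns all functions in the range of $G_0-G_\e$.

\begin{proposition}\label{p:key}
Let $\e\in(0,1]$, $f\in L^2(\Omega)$ and $W=(G_0-G_\e)f$. Then
\begin{equation}\label{eq:key}
\|W\|^2\le\frac{d^2}{4\log(d/\e)}\,q(W).
\end{equation}
Moreover,
\begin{equation}\label{eq:conv}
\Big|\frac1{\la_{\e,n}}-\frac1{\la_{0,n}}\Big|\le\frac{d^2}{2\sqrt{\log(d/\e)}}
\quad\text{for all }n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Let $E(r)=\int_{\Omega\setminus D_r}|\nabla W|^2\,dx$, an absolutely
continuous function of $r$. Given $\varphi\in C_c^\infty(\e,d)$, put
$\chi(x)=\int_0^{|x|}\varphi(r)\,dr$. By \eqref{eq:cut}, $\chi W$ is a test
function in \eqref{eq:G} for both $G_0f$ and $G_\e f$. Subtracting the two
equations and using Fubini's theorem,
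\[
0=q(W,\chi W)=\int_\e^d\varphi(r)\Big(E(r)+\int_{\partial D_r}W\,\partial_rW\,dS\Big)dr.
\]
The bracket therefore vanishes for almost every $r\in(\e,d)$. For such $r$,
the Cauchy-Schwarz inequality and \eqref{eq:circle} give
\[
E(r)^2\le\int_{\partial D_r}W^2\,dS\int_{\partial D_r}|\nabla W|^2\,dS
\le r\,s(r)E(r)\,\big(-E'(r)\big).
\]
Thus $E\le-rsE'$. As $s'=-1/r$, this says that $E/s$ is nonincreasing on
$[\e,d)$. Hence
\[
E(r)\le\frac{s(r)}{s(\e)}\,q(W)\quad\text{for }0<r<d,
\]
the case $r\le\e$ being trivial. Inserting this in \eqref{eq:circle} and
integrating, we obtain \eqref{eq:key}:
\[
\|W\|^2\le\frac{q(W)}{s(\e)}\int_0^dr\,s(r)^2\,dr=\frac{d^2}{4s(\e)}\,q(W).
\]

By \eqref{eq:G} and \eqref{eq:poincare}, both $q(G_0f)$ and $q(G_\e f)$ are at
most $\frac{d^2}4\|f\|^2$, so $q(W)\le d^2\|f\|^2$. Then \eqref{eq:key} bounds
the norm of $G_0-G_\e$ on $L^2(\Omega)$ by $d^2/(2\sqrt{s(\e)})$, and
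\eqref{eq:conv} follows from the min-max principle.
\end{proof}

\section{Expansion of the eigenvalue variation}\label{sec:expansion}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $c_n$ be the coefficients of $v_0$ in an orthonormal basis of
$L^2(\Omega)$ made of eigenfunctions of $G_\e$. Put $t_n=1-\la_0/\la_{\e,n}$
and $t=t_{n_0}$. By \eqref{eq:V} the coefficients of $V_\e$ are $t_nc_n$, so
\[
\sum_nc_n^2=1,\qquad\sum_nt_nc_n^2=(V_\e,v_0),\qquad\sum_nt_n^2c_n^2=\|V_\e\|^2.
\]
By \eqref{eq:simple} and \eqref{eq:conv} there is $\delta>0$ such that, for
all small $\e$, we have $|t|\le\delta\le|t_n|$ whenever $n\ne n_0$. Hence
$t^2\le t_n^2$ and $|t_n-t|\le\frac2\delta t_n^2$ for every $n$. Multiplying
by $c_n^2$ and summing,
\[
t^2\le\|V_\e\|^2,\qquad|(V_\e,v_0)-t|\le\tfrac2\delta\|V_\e\|^2.
\]
Since $\la_{\e,n_0}-\la_0=\la_0t+\la_{\e,n_0}t^2$, it follows that
\[
\big|\la_{\e,n_0}-\la_0-\la_0(V_\e,v_0)\big|
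\le\Big(\frac{2\la_0}\delta+\la_{\e,n_0}\Big)\|V_\e\|^2.
\]
The factor in brackets is bounded, by \eqref{eq:conv}. We conclude by
\eqref{eq:E} and by \eqref{eq:key} with $f=\la_0v_0$.
\end{proof}

\section{Blow-up analysis for any \texorpdfstring{$k$}{k}}\label{sec:blowup}

\subsection{The limit profile and the limit space}
The function $U$ of Lemma~\ref{l:U} is analytic and not identically zero in
the connected set $\Omega^*$. Let $P$ be the first nonzero homogeneous term of
its Taylor series at $0$, and let $m$ be its degree. Since
$\sigma(-z)=(-1)^k\sigma(z)$, we have $U(-z)=(-1)^kU(z)$. Thus $m$ has the
parity of $k$, and $U-P$ vanishes to order at least $m+2$. Define $\Psi_0$ by
$\Psi_0(z^2)=\sigma(z)P(z)$. It is homogeneous of degree $m/2$, and near the
origin
\[
v_0-\Psi_0=O(|x|^{m/2+1}),\qquad\nabla(v_0-\Psi_0)=O(|x|^{m/2}).
\]
The functions $\Psi_\e=\e^{-m/2}v_0(\e\,\cdot)$ therefore satisfy
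\begin{equation}\label{eq:Psi}
|\Psi_\e-\Psi_0|+|\nabla\Psi_\e-\nabla\Psi_0|=O(\e)
\quad\text{uniformly in }D_2\setminus\Gamma_0.
\end{equation}

The next lemma replaces the Hardy inequality. It relies on the tip of one
crack, and so does not depend on the parity of $k$.

\begin{lemma}\label{l:H}
The space $\tH$ is a Hilbert space with scalar product $q$, and restriction is
bounded from $\tH$ to $H^1(D_r\setminus\Gamma_1)$ for every $r\ge1$. The
compactly supported elements are dense in $\tH$.
\end{lemma}

\begin{proof}
Suppose that $w\in H^1(D_r\setminus\Gamma_1)$ has zero gradient and changes
sign across $\Gamma_1$. Then $|w|$ is constant. Near the tip $a^1$ the two
sides of the crack belong to the same component of $D_r\setminus\Gamma_1$, so
$w=-w$ there, and $w=0$. The usual proof of the Poincar\'e inequality by
Rellich's theorem now gives $\|w\|_{L^2(D_r)}^2\le C_r\,q(w)$ for all
$w\in\tH$. This implies the first two assertions.

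By truncation, bounded functions are dense in $\tH$. For $n\geq2$ let
$\omega_n$ equal $1$ on $D_n$, vanish outside $D_{n^2}$, and be affine in
$\log|x|$ in between. If $w\in\tH$ is bounded, then $\omega_nw\in\tH$ and
\[
q(w-\omega_nw)\le2\int_{\R^2\setminus D_n}|\nabla w|^2\,dx
+\frac{4\pi}{\log n}\|w\|_{L^\infty}^2\to0.\qedhere
\]
\end{proof}

\subsection{Convergence of the rescaled minima}

\begin{proof}[Proof of Theorem \ref{t:blowup}]
For $0<\e<R/2$ let $Y_\e=\{w(\e\,\cdot):w\in\tH_\e\}$, and let $Y_0=\tH$. The
Dirichlet integral is invariant under dilations, so $Y_\e$ is a closed
subspace of $\tH$. Let $\Pi_\e$ be the orthogonal projection onto it. Each
compactly supported element of $\tH$ lies in $Y_\e$ for small $\e$. By
Lemma~\ref{l:H}, $\Pi_\e$ therefore converges strongly to the identity.

For $0\le\e<R/2$, define $\ell_\e$ as $L$ with $\Psi_\e$ in place of $\Psi_0$,
and put $I_\e=\frac12q+\ell_\e$. By Lemma~\ref{l:H}, the functional
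$y\mapsto q(\eta\Psi_\e,y)+\ell_\e(y)$ is bounded on $\tH$, so it equals
$q(g_\e,\cdot)$ for some $g_\e\in\tH$. The same lemma and \eqref{eq:Psi} give
$g_\e\to g_0$, and hence $\Pi_\e g_\e\to g_0$, in $\tH$. Now
\[
I_\e(\eta\Psi_\e-y)=I_\e(\eta\Psi_\e)+\tfrac12q(y)-q(g_\e,y)
\quad\text{for }y\in\tH.
\]
It follows that $I_\e$ has the unique minimizer $\eta\Psi_\e-\Pi_\e g_\e$ on
$\eta\Psi_\e+Y_\e$, with minimum $I_\e(\eta\Psi_\e)-\frac12q(\Pi_\e g_\e)$.
For $\e=0$ this is the problem defining $\mc E$.

For $\e>0$, the rescaling $w\mapsto\e^{-m/2}w(\e\,\cdot)$ turns $\e^{-m}J_\e$
into $I_\e$. It maps $v_0+\tH_\e$ onto $\Psi_\e+Y_\e$, which equals
$\eta\Psi_\e+Y_\e$ by \eqref{eq:cut}. Using \eqref{eq:Psi} again, we find
\begin{align*}
\e^{-m}\mc E_\e&=I_\e(\eta\Psi_\e)-\tfrac12q(\Pi_\e g_\e)
\to I_0(\eta\Psi_0)-\tfrac12q(g_0)=\mc E,\\
\e^{-m}q(V_\e)&=q(\eta\Psi_\e-\Pi_\e g_\e)\to q(\eta\Psi_0-g_0),\\
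\e^{-m}L_\e(v_0)&=\ell_\e(\Psi_\e)\to L(\Psi_0).
\end{align*}
The first line is (i). The three lines and Theorem~\ref{t:main} give (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L. Abatangelo and V. Felli, \emph{Sharp asymptotic estimates for
eigenvalues of Aharonov-Bohm operators with varying poles}, Calc. Var. Partial
Differential Equations 54 (2015), 3857--3903.

\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, and C. L\'ena,
\emph{Spectral stability under removal of small capacity sets and applications
to Aharonov-Bohm operators}, J. Spectr. Theory 9 (2019), 379--427.

\bibitem{AFL} L. Abatangelo, V. Felli, and C. L\'ena, \emph{On Aharonov-Bohm
operators with two colliding poles}, Adv. Nonlinear Stud. 17 (2017), 283--296.

\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury, and G. Siclari,
\emph{On the stability of eigenvalues of varying bilinear forms in abstract
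Hilbertian settings and applications}, arXiv:2608.16788.

\bibitem{BS} A. Bisterzo and G. Siclari, \emph{Quantitative spectral stability
for compact operators}, arXiv:2407.20809.

\bibitem{BNNT} V. Bonnaillie-No\"el, B. Noris, M. Nys, and S. Terracini,
\emph{On the eigenvalues of Aharonov-Bohm operators with varying poles},
Anal. PDE 7 (2014), 1365--1395.

\bibitem{Carleman} T. Carleman, \emph{Sur une in\'egalit\'e diff\'erentielle
dans la th\'eorie des fonctions analytiques}, C. R. Acad. Sci. Paris 196
(1933), 995--997.

\bibitem{Courtois} G. Courtois, \emph{Spectrum of manifolds with holes},
J. Funct. Anal. 134 (1995), 194--221.

\bibitem{FFT} V. Felli, A. Ferrero, and S. Terracini, \emph{Asymptotic
behavior of solutions to Schr\"odinger equations near an isolated singularity
of the electromagnetic potential}, J. Eur. Math. Soc. 13 (2011), 119--174.

\bibitem{FNOS} V. Felli, B. Noris, R. Ognibene, and G. Siclari,
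\emph{Quantitative spectral stability for Aharonov-Bohm operators with many
coalescing poles}, arXiv:2306.05008, revised version of December 7, 2023.

\bibitem{FNS} V. Felli, B. Noris, and G. Siclari, \emph{On Aharonov-Bohm
operators with multiple colliding poles of any circulation}, arXiv:2406.09942.

\bibitem{FRS} V. Felli, P. Roychowdhury, and G. Siclari, \emph{Magnetic
Neumann problems with Aharonov-Bohm potentials: boundary asymptotics of
eigenvalues and splitting phenomena}, arXiv:2602.14522.

\bibitem{HHOO} B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and
M. P. Owen, \emph{Nodal sets for groundstates of Schr\"odinger operators with
zero magnetic field in non simply connected domains}, Comm. Math. Phys. 202
(1999), 629--649.

\bibitem{Kato} T. Kato, \emph{On the upper and lower bounds of eigenvalues},
J. Phys. Soc. Japan 4 (1949), 334--339.

\bibitem{Lena} C. L\'ena, \emph{Eigenvalues variations for Aharonov-Bohm
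operators}, J. Math. Phys. 56 (2015), 011502.

\bibitem{Temple} G. Temple, \emph{The theory of Rayleigh's principle as
applied to continuous systems}, Proc. Roy. Soc. London Ser. A 119 (1928),
276--293.

\bibitem{Toupin} R. A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational
Mech. Anal. 18 (1965), 83--96.

\end{thebibliography}

\end{document}
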